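\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
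\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title[Log canonical pairs and toric schemes]{Log canonical pairs, Cox rings \\ and toric schemes in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Koll\'ar--Shokurov characterization of toric singularities and toric morphisms in mixed characteristic. It holds in every dimension and at every prime for pairs that have a log resolution, hence for all arithmetic threefolds. For singularities whose boundary components are $\QQ$-Cartier it holds in every dimension with no resolution hypothesis. This gives a numerical test for an arithmetic scheme to be log regular, and to be the coarse space of a regular toric stack. The proof does not use the minimal model program.
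\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to recognize toric and toroidal structures on arithmetic schemes by counting boundary components. Kato's log regular schemes \cite{Ka} are the toroidal embeddings of arithmetic geometry. Iwanari \cite{Iw} attached smooth Artin stacks to simplicial toric varieties over any base, with a view to compactifications of arithmetic schemes. Both theories start from a toroidal structure that is already given. Birational geometry usually supplies much less, namely a log canonical pair. We show that such a pair is toroidal as soon as its boundary is large compared with its class group.

\begin{TheoremA}
Let $A$ be a complete noetherian normal local domain of mixed characteristic with algebraically closed residue field. Let $X$ be a normal integral projective $A$-scheme of dimension $n$ with $H^0(X,\OO_X)=A$. Let $(X,B=\sum b_iB_i)$ be a log canonical pair such that $-(K_X+B)$ is nef. Let $L$ be an ample Cartier divisor, and let $r$ be the rank of the subgroup of $\Cl(X)$ generated by the $B_i$, $K_X$ and $L$. Assume one of the following conditions.
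\begin{enumerate}
\item[\textup{(R)}] The pair $(X,B)$ has a log resolution. This always holds if $n\le 3$.
\item[\textup{(Q)}] $X=\Spec A$ and every $B_i$ is $\QQ$-Cartier.
\end{enumerate}
Then $\sum b_i\le n+r$. If $\sum b_i>n+r-1$, then there is a reduced divisor $D\ge\lfloor B\rfloor$ such that $(X,D)$ is toric over $A$ \textup{(}Definition~\ref{toricdef}\textup{)}. In particular $(X,D)$ is log regular.
\end{TheoremA}

If $X=\Spec A$, then $r$ is simply the rank of the span of the $B_i$ in the local class group. The conclusion then reads
\[
A\cong W[[P]]/(p-\varphi),
\]
where $W$ is the ring of Witt vectors of the residue field, $P$ is a sharp toric monoid, and $\varphi$ has no constant term. In case (Q) the monoid is simplicial, and $X$ is the coarse space of a regular stack obtained from one of Iwanari's stacks by base change (Corollary~\ref{stack}). The class group may have $p$-torsion.

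In characteristic zero the problem has a long history. The local $\QQ$-Cartier case goes back to Koll\'ar \cite[18.22]{Ko}. Shokurov \cite{Sh} formulated the general conjecture and proved it for surfaces. Brown, McKernan, Svaldi and Zong \cite{BMSZ} proved it for proper varieties, and Moraga and Svaldi \cite{MS} treated singularities and morphisms. These proofs rely on the minimal model program, which supplies finite generation of Cox rings, and on vanishing theorems that can fail in residue characteristic $p$. We know of no earlier version of Theorem~A for arithmetic schemes of dimension at least three.

As in \cite{BMSZ}, we show that a Cox ring $R$ is regular at its homogeneous maximal ideal $\MM$. The link between regularity and a large threshold of the maximal ideal is well known for noetherian rings; see \cite{TW}, and \cite{Pe} for Cox rings. Our new step is to exploit this link without knowing that $R$ is noetherian. We use traces from all finite covers, following \cite{BMP} and \cite{TY}. By Bhatt's vanishing theorem \cite{Bh}, they satisfy a theorem of Skoda type. Log canonicity does not imply that $1$ is such a trace. It does imply that all sections of a sufficiently ample divisor on a resolution are traces. If $\MM$ needed too many generators, Skoda's theorem would force the $\MM$-adic order of these sections to grow faster than Izumi's inequality permits. Finite generation of $R$ comes out at the end.

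Section 1 collects definitions and the two deep results that we quote. In section 2 we construct the Cox ring and its trace modules. In section 3 we bound the number of generators of $\MM$. In section 4 we deduce Theorem~A and apply it to toric algebraic stacks.

{\it What remains open.}
In dimension at least four we have not removed the hypothesis (R), except in case (Q). It is used only through Lemma~\ref{generation}. Also, when $X$ is not affine, our rank $r$ is taken modulo linear equivalence and involves $K_X$ and $L$. The finer rank of \cite{BMSZ} is not treated here.

\vspace{2mm}

{\bf Notations And Conventions}

\begin{enumerate}
\item Throughout, $A$ and $X$ are as in Theorem~A. We write $\mm$ for the maximal ideal of $A$, $k$ for its residue field, $p$ for the characteristic of $k$, and $W=W(k)$. Thus $A$ is a $W$-algebra. The function field of $X$ is $K$.

\item Dimension means Krull dimension. The words ample, nef, big and semiample are relative to $\Spec A$. Canonical sheaves are formed from a fixed normalized dualizing complex of $A$.

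\item For a proper $A$-scheme $Z$ we write $H^i_\mm(Z,-)$ for cohomology with supports in the closed fiber. Matlis duality over $A$ is denoted by $(-)^\vee$.
\end{enumerate}

\section{Toric Schemes and Log Canonical Pairs}

\subsection{Toric schemes over a complete local ring}
Let $M$ be a lattice of rank $n$. Let $\Delta\subset M_\RR$ be an $n$-dimensional rational polyhedron containing no line, and let $\Sigma$ be its normal fan. The lattice points of the recession cone of $\Delta$ form a sharp toric monoid $P$. The toric variety $X_\Sigma$ over $W$ is projective over $\Spec W[P]$. Put $P^+=P\smallsetminus\{0\}$, and let $W[[P]]$ be the completion of $W[P]$ along the ideal generated by $P^+$.

\begin{Definition}\label{toricdef}
Let $D$ be a reduced divisor on $X$. The pair $(X,D)$ is {\it toric over $A$} if there are data as above, an element $\varphi\in P^+W[[P]]$, and compatible isomorphisms
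\[
A\cong W[[P]]/(p-\varphi),\qquad X\cong X_\Sigma\times_{\Spec W[P]}\Spec A,
\]
under which $X-D$ is the inverse image of the torus of $X_\Sigma$.
\end{Definition}

\begin{Lemma}\label{logreg}
If $(X,D)$ is toric over $A$, then $X$ is log regular for the log structure pulled back from $X_\Sigma$.
\end{Lemma}

\Proof
It suffices to check Kato's condition at a closed point $x$ \cite[7.1]{Ka}. Suppose that $x$ maps to the orbit of the cone $\sigma$. Let $I_x\subset\OO_{X,x}$ be generated by the monomials that vanish on this orbit. Since $x$ lies over $\mm$, these include $P^+$, and $A/P^+A=k$. Hence $\OO_{X,x}/I_x$ is the local ring at a closed point of the orbit over $k$. It is regular of dimension $n-\dim\sigma$. The characteristic monoid at $x$ has rank $\dim\sigma$, and $\dim\OO_{X,x}=n$.
\QED

\subsection{Log canonical pairs}
A {\it pair} $(X,B)$ has an effective $\QQ$-divisor $B$ such that $K_X+B$ is $\QQ$-Cartier. We fix an expression $B=\sum b_iB_i$, where $b_i>0$ and the $B_i$ are nonzero reduced divisors without common components. For example, they may be the prime components of $B$.

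For a projective birational morphism $\mu:Y\to X$ with $Y$ normal, put $B_Y=\mu^*(K_X+B)-K_Y$. The pair is {\it log canonical} if the coefficients of every $B_Y$ are at most $1$. By a {\it log resolution} we mean such a $Y$ which is regular and on which $B_Y$ is supported on a reduced simple normal crossing divisor $\Gamma$. For a log canonical pair we then have
\begin{equation}\label{lc}
K_Y+\Gamma\ge\mu^*(K_X+B).
\end{equation}
Log resolutions exist for $n\le3$; see \cite{CP}, and \cite[section 2]{BMP} for the projective form.

\subsection{Absolute integral closures}
Let $Z$ be a normal integral scheme of dimension $d$, projective and surjective over $\Spec A$. Its closed fiber has dimension at most $d-1$, and $k$ is infinite. Hence:
\begin{quote}
$(*)$\quad If an invertible sheaf on a finite $Z$-scheme is generated by finitely many global sections, then it is generated by $d$ general $A$-linear combinations of them.
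\end{quote}
Local and Grothendieck duality give
\begin{equation}\label{duality}
H^d_\mm(Z,\mathcal F)^\vee=\Hom(\mathcal F,\omega_Z)
\end{equation}
for coherent $\mathcal F$, and then for quasi-coherent $\mathcal F$ by passing to the limit.

Let $Z^+$ be the normalization of $Z$ in an algebraic closure of its function field. A $\QQ$-Cartier $\QQ$-divisor $\Theta$ on $Z$ becomes Cartier on a finite cover, so it defines an invertible sheaf $\OO_{Z^+}(\Theta)$. We also regard this as a sheaf on $Z$.

\begin{Theorem}[Bhatt \cite{Bh}; see {\cite[section 3]{BMP}}]\label{bhatt}
\
\begin{enumerate}
\item If $-\Theta$ is big and semiample, then $H^i_\mm(Z,\OO_{Z^+}(\Theta))=0$ for $i<d$.
\item If $Z_1\to Z$ is projective and birational with $Z_1$ normal, then
\[
H^i_\mm(Z,\OO_{Z^+}(\Theta))\longrightarrow H^i_\mm(Z_1,\OO_{Z_1^+}(\Theta))
\]
is bijective for all $i$ and all $\Theta$.
\end{enumerate}
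\end{Theorem}

Part (2) is usually stated as follows: modulo $p$, the colimit of $Rf_*\OO$ over all alterations $f$ of $Z$ agrees with the colimit over finite covers. Since $p\in\mm$, both groups in (2) are therefore the colimit over all alterations.

\begin{Theorem}[Andr\'e \cite{An}]\label{andre}
A regular local ring is a direct summand of each of its finite extensions. Every noetherian local ring has an algebra on which each system of parameters is a regular sequence \textup{(}with nonzero quotient\textup{)}.
\end{Theorem}

\section{Cox Rings and Trace Modules}

From now on $B$, $L$ and $r$ are as in Theorem~A, and
\[
d=n+r.
\]

\subsection{The Cox ring of a pair}
Put $E_i=\frac12B_i$ if $b_i=1$, and $E_i=B_i$ otherwise. In the language of \cite{Iw}, we give level two to the components of $\lfloor B\rfloor$. This will force them into the toric boundary; compare the orbifold structures of \cite{MS}. Let $\Div'$ be the group generated by the Weil divisors and the $E_i$. Let $\Lambda$ be the subgroup of $\Div'/\dv(K^*)$ generated by the $E_i$, $K_X$ and $L$. It has rank $r$.

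Write $\Lambda$ as a direct sum of cyclic groups, and choose a divisor representing a generator of each summand. For each of these divisors $C$ adjoin a symbol $s$ to the group $K^*$, and put $\dv s=C$. If the class of $C$ has finite order $m$, impose a relation $s^m=u$, where $u\in K^*$ and $\dv u=mC$. We obtain an abelian group $G$, an exact sequence
\[
1\to K^*\to G\xrightarrow{\ \deg\ }\Lambda\to0,
\]
and a homomorphism $\dv:G\to\Div'$. The kernel of $\dv$ is $A^*$, and its image consists of all divisors whose class lies in $\Lambda$.

Adding $0$ to a fiber of $\deg$ gives a one-dimensional $K$-vector space. The direct sum $\KK$ of these spaces is a $\Lambda$-graded $K$-algebra. Put
\[
G_+=\{\gamma\in G\mid\dv\gamma\ge0\},\qquad G_{++}=G_+\smallsetminus A^*.
\]

\begin{Definition}
The {\it Cox ring} $R\subset\KK$ is the additive span of $G_+$. The ideal $\MM\subset R$ is the additive span of $G_{++}$.
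\end{Definition}

The piece of $R$ in the degree of a divisor $C$ is isomorphic to the finite $A$-module $H^0(X,\lfloor C\rfloor)$. We have $R_0=A$ and $R/\MM=k$. For $j\ge1$, a homogeneous element of $\MM^j$ is a sum of products of exactly $j$ elements of $G_{++}$, all these products having its degree.

Fix a rational section $\eta_X$ of $\omega_X$ with divisor $K_X$. Choose $f_i,\kappa,\ell\in G$ with
\[
\dv f_i=E_i,\qquad \dv\kappa=K_X+\tfrac12\lfloor B\rfloor,\qquad\dv\ell=L.
\]
Then $f_i\in G_{++}$ and
\begin{equation}\label{adjoint}
\dv\kappa+\sum b_i\dv f_i=K_X+B.
\end{equation}

\begin{Lemma}\label{izumi}
There is a homomorphism $\xi:G\to\RR$ such that $\xi(\gamma)\ge j$ for all $j\ge1$ and $\gamma\in G\cap\MM^j$. In particular $\bigcap_j\MM^j=0$.
\end{Lemma}

\Proof
Let $\OO$ be the localization of $\bigoplus_{j\ge0}H^0(X,jL)$ at its homogeneous maximal ideal. It is an excellent normal local domain, hence analytically irreducible. For a $\QQ$-divisor $C$ on $\Spec\OO$, let $e(C)$ be its multiplicity at the closed point, extended linearly from prime divisors.

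By Rees's formula \cite{Re1}, the function $y\mapsto e(\dv y)$ is a positive linear combination of the Rees valuations of the maximal ideal. By Izumi's theorem \cite{Re2}, each of these valuations is bounded on $\OO$ by a multiple of any other. So a suitable multiple $v$ of one of them satisfies $v(y)\ge2e(\dv y)$ for all nonzero $y\in\OO$.

Thus $v-2e$ is a linear form on principal $\QQ$-divisors which is nonnegative on the effective ones. Every divisor is dominated by a principal divisor. By the extension theorem of M.~Riesz, $v-2e$ extends to a real-valued linear form on all $\QQ$-divisors which is nonnegative on effective divisors. Adding $2e$, we get a linear form $\hat\xi$ with $\hat\xi(\dv y)=v(y)$ and with $\hat\xi\ge2$ on prime divisors.

Define $\xi(\gamma)$ as the value of $\hat\xi$ on the cone over $\dv\gamma$. Then $\xi\ge1$ on $G_{++}$. On $K^*$ the map $\xi$ is the valuation $v$. Hence $\xi(\gamma+\gamma')\ge\min\{\xi(\gamma),\xi(\gamma')\}$ whenever $\gamma,\gamma'$ have the same degree and nonzero sum. The assertion follows from the description of $\MM^j$ above.
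\QED

\subsection{Trace modules}
Choose $T_1,\dots,T_r\in G$ with integral divisors and linearly independent degrees. Let $G_0\subset G$ be generated by $K^*$ and the $T_j$. It has finite index. Fix a set $S\ni1$ of representatives of $G/G_0$. Since $L$ is ample, we can clear denominators:
\begin{quote}
$(**)$\quad For every finite $V\subset G$ there is $h\in G_0\cap G_{++}$ with $hV\subset G_{++}$.
\end{quote}

Put $F=K(T_1,\dots,T_r)$, and let $F^+$ be an algebraic closure of $F$. We have
\[
\KK=\bigoplus_{s\in S}K[T^{\pm1}]\,s\ \subset\ \KK_F:=\bigoplus_{s\in S}Fs .
\]
The multiplicative group of $F^+$ is divisible, so the inclusion of $G_0$ in it extends to a homomorphism on $G$. This gives a homomorphism of $F$-algebras $\iota:\KK_F\to F^+$. We do not need it to be injective.

A {\it model} is a normal integral projective $A$-scheme with function field $F$. Models have dimension $d$. On each model $Z$ we take $K_Z=\dv\eta$, where
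\[
\eta=\eta_X\otimes\frac{dT_1}{T_1}\wedge\dots\wedge\frac{dT_r}{T_r}.
\]
We identify a $\QQ$-Cartier divisor on $X$ or on a model with its pullbacks to higher models. Inequalities between such divisors are read on a common model.

For $\gamma\in G$ choose $m>0$ with $\gamma^m\in G_0\subset F^*$. Let $[\gamma]$ be $\frac1m$ times the divisor of the rational function $\gamma^m$ on a model. For a finite nonempty $V\subset G$ put $[V]=\min_{\gamma\in V}[\gamma]$, taken on a model where the functions $\gamma^m$ generate an invertible sheaf. Then $\OO_{Z^+}(-[V])$ is generated by $\iota(V)$, and $[VV']=[V]+[V']$.

We call a finite set $V\subset G_{++}$ {\it large} if the semiample divisor $-[V]$ is big. By $(**)$, every finite subset of $G_{++}$ lies in a large one. A finite subset of $G_{++}$ containing a large set is large.

Let $\Theta$ be a $\QQ$-Cartier divisor on a model $Z$. Put
\[
\Omega(\Theta)=\Hom_{\OO_Z}(\OO_{Z^+}(\Theta),\omega_Z)=H^d_\mm(Z,\OO_{Z^+}(\Theta))^\vee .
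\]
Using $\eta$, we regard its elements as $F$-linear maps $\theta:F^+\to F$. Such a map lies in $\Omega(\Theta)$ exactly when the following holds for each prime divisor $E$ of $Z$: if $w(y)+\ord_E\Theta\ge0$ for all extensions $w$ of $\ord_E$ to $F^+$, then $\ord_E(\theta(y)\eta)\ge0$. By Theorem~\ref{bhatt} (2), the set $\Omega(\Theta)$ does not change on passing to a higher model.

The ring $\KK_F$ acts on these maps by $(z\theta)(y)=\theta(\iota(z)y)$. For $\gamma\in G$ we have
\begin{equation}\label{formal}
\gamma\,\Omega(\Theta)=\Omega(\Theta+[\gamma]),\qquad
\Omega(\Theta)\subset\Omega(\Theta')\ \text{ if }\ \Theta\ge\Theta'.
\end{equation}
Define
\[
\rho(\theta)=\kappa\sum_{s\in S}\theta(\iota(s)^{-1})\,s\ \in\ \KK_F .
\]
Each summand depends only on the class of $s$ in $G/G_0$. It follows that $\rho(z\theta)=z\rho(\theta)$ for all $z\in\KK_F$.

\begin{Definition}
Let $V$ be large and let $\lambda>0$ be rational. The {\it trace module} of $(V,\lambda)$ is the $A$-module $\tau(V,\lambda)=\rho(\Omega(\lambda[V]))$.
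\end{Definition}

By \eqref{formal}, $\tau(V,\lambda)$ increases with $V$, and $V\cdot\tau(V,\lambda)\subset\tau(V,\lambda+1)$.

\begin{Lemma}\label{integral}
We have $\tau(V,\lambda)\subset R$.
\end{Lemma}

\Proof
Let $\theta\in\Omega(\lambda[V])$ and $s\in S$, and put $y=\theta(\iota(s)^{-1})$. Along a prime divisor of the torus $\Spec K[T^{\pm1}]$, the form $\eta$ and all elements of $\iota(G)$ have order zero. Hence $y\in K[T^{\pm1}]$.

Let $C$ be a prime divisor of $X$ with uniformizer $\varpi$. For $\gamma\in G$ write $o(\gamma)$ for the coefficient of $C$ in $\dv\gamma$. Let $w$ be the Gauss extension of $\ord_C$ to $F$ with respect to the variables $T_j\varpi^{-o(T_j)}$. It is the valuation of a prime divisor on a model, along which $\eta$ has order $\ord_CK_X$. Every extension of $w$ to $F^+$ takes the value $o(\gamma)$ on $\iota(\gamma)$, since this is true on $G_0$. In particular $[V]$ has nonnegative coefficient at $w$.

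Apply the defining condition of $\Omega(\lambda[V])$ to $\varpi^{\lceil o(s)\rceil}\iota(s)^{-1}$. This gives
\[
w(y)+\lceil o(s)\rceil+\ord_CK_X\ge0 .
\]
Now $o(s)\in\ZZ$ if $C\not\subset\lfloor B\rfloor$, and $o(s)\in\frac12\ZZ$ otherwise. So $\lceil o(s)\rceil+\ord_CK_X\le o(s)+o(\kappa)$. Thus each homogeneous term of $y\kappa s$ has nonnegative order along every $C$.
\QED

The next lemma is Skoda's theorem, proved by the usual Koszul argument. Compare \cite[section 9.6]{La}, and \cite{HLS} in mixed characteristic.

\begin{Lemma}\label{skoda}
Let $V$ be large. There are $A$-linear combinations $g_1,\dots,g_d\in\MM$ of the elements of $V$ such that
\[
\tau(V,\lambda+1)=\sum_{i=1}^dg_i\,\tau(V,\lambda)\qquad\text{for all }\lambda>d-1 .
\]
\end{Lemma}

\Proof
By $(*)$ we can choose the $g_i$ so that the $\iota(g_i)$ generate $\OO_{Z^+}(-[V])$. Their Koszul complex gives an exact sequence
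\[
0\to\mathcal C^0\to\dots\to\mathcal C^d\to0,\qquad
\mathcal C^j=\OO_{Z^+}((\lambda+1-j)[V])^{\oplus\binom dj}.
\]
All the numbers $\lambda+1-j$ are positive. So $H^i_\mm(Z,\mathcal C^j)=0$ for $i<d$, by Theorem~\ref{bhatt} (1). It follows that $H^d_\mm(Z,\mathcal C^0)\to H^d_\mm(Z,\mathcal C^1)$ is injective. Dually, $\Omega((\lambda+1)[V])=\sum g_i\,\Omega(\lambda[V])$. Now apply $\rho$.
\QED

We also need a supply of traces. Statements of the following kind appear in \cite[section 5]{BMP} and \cite{HLS}. We give a direct proof.

\begin{Lemma}\label{generation}
Let $Z$ be a regular model, $\Gamma_Z$ a reduced simple normal crossing divisor, and $H$ an ample Cartier divisor on $Z$. Let $\varepsilon=1/e$ with an integer $e\ge2$, and put
\[
\Theta_m=K_Z+(1-\varepsilon)\Gamma_Z-mH .
\]
For $m\gg0$, every element of $H^0(Z,mH)\subset F$ is of the form $\theta(1)$ with $\theta\in\Omega(\Theta_m)$.
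\end{Lemma}

\Proof
Restricting $\theta\in\Omega(\Theta_m)$ to $\OO_Z(K_Z-mH)$ shows that $\theta(1)\in H^0(Z,mH)$. As $m$ varies, these elements form a homogeneous ideal in the section ring of $H$. It suffices to show that this ideal has no zero on $Z$.

Let $z$ be a closed point. Choose $a>0$ such that $\mm_z\otimes\OO_Z(aH)$ is globally generated. Then $d$ general sections of this sheaf generate it at $z$ and have no other common zero on the closed fiber. So their zero scheme is the reduced point $z$. Let $\mathcal C^\bullet$ be their Koszul complex, placed in degrees $0,\dots,d$ and twisted so that $\mathcal C^0=\OO_Z(K_Z-mH)$. It is quasi-isomorphic to $k(z)[-d]$.

Let $c\in H^d_\mm(Z,\mathcal C^0)$ be the image of a generator of $k(z)$ under the projection $\mathcal C^\bullet\to\mathcal C^0$. A section of $\OO_Z(mH)$ that vanishes at $z$ pairs to zero with $c$ under \eqref{duality}, because $\mm_z$ annihilates $\operatorname{Ext}^d(k(z),\omega_Z)$. It therefore suffices to show that the image of $c$ in $H^d_\mm(Z,\OO_{Z^+}(\Theta_m))$ is nonzero for some $m$. Indeed, some $\theta$ then pairs nontrivially with this image, and $\theta(1)$ does not vanish at $z$.

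Put $\AAA=\OO_{Z^+}((1-\varepsilon)\Gamma_Z)$. Take $m$ so large that $-\Theta_m-daH$ is ample. By Theorem~\ref{bhatt} (1), we have $H^{d-j}_\mm(Z,\mathcal C^j\otimes\AAA)=0$ for $1\le j\le d$. The cohomology sheaves of $\mathcal C^\bullet\otimes\AAA$ are supported at $z$. Hence the map
\[
\AAA_z/\mm_z\AAA_z\cong H^d_\mm(Z,\mathcal C^\bullet\otimes\AAA)\longrightarrow H^d_\mm(Z,\OO_{Z^+}(\Theta_m))
\]
is injective. It remains to see that $1\notin\mm_z\AAA_z$.

Choose regular parameters $t_1,\dots,t_d$ at $z$ such that $\Gamma_Z$ is given by $t_1\cdots t_l=0$. The ring $\OO'=\OO_{Z,z}[t_1^{\varepsilon},\dots,t_d^{\varepsilon}]$ is regular, and $(t_1\cdots t_l)^{1-\varepsilon}$ is a member of a basis of $\OO'$ over $\OO_{Z,z}$. So this element is not in $\mm_z\OO'$. By Theorem~\ref{andre} it is not in $\mm_z\OO_{Z,z}^+$ either, as required.
\QED

\section{The Embedding Dimension of the Cox Ring}

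\subsection{The bound}
The following statement is the core of Theorem~A.

\begin{Theorem}\label{main}
Under the hypotheses of Theorem~A we have $\sum b_i\le d$. If $\sum b_i>d-1$, then $\dim_k\MM/\MM^2\le d$.
\end{Theorem}

We first compare the size of the boundary with the $\MM$-adic order of the trace modules.

\begin{Proposition}\label{key}
Assume \textup{(R)}, and let $c\in\{d-1,d\}$. Suppose that
\[
\tau(V,\lambda)\subset\MM^{\lceil\lambda-c\rceil}
\]
for all large $V$ and all rational $\lambda>d-1$. Then $\sum b_i\le c$.
\end{Proposition}

\Proof
Suppose that $\delta=\sum b_i-c$ is positive.

{\it Step 1. Fixed data.}
Let $(Y,\Gamma)$ be a log resolution. Put $Z=Y\times(\PP^1)^r$, with coordinates $T_j$ on the factors $\PP^1$. Let $\Gamma_Z$ be the sum of the pullback of $\Gamma$ and the divisors $T_j=0$ and $T_j=\infty$. Then $Z$ is a regular model and $\Gamma_Z$ has simple normal crossings. By \eqref{lc},
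\begin{equation}\label{lcZ}
K_Z+\Gamma_Z\ge K_X+B .
\end{equation}

Take the exterior product of a very ample sheaf on $Y$ with $\OO(1,\dots,1)$. As a subsheaf of $F$ it is generated by finitely many elements of $G_0$. By $(**)$ we obtain a finite set $Q\subset G_0\cap G_{++}$ such that $H=-[Q]$ is an ample Cartier divisor on $Z$.

The Cartier divisor $L-\Gamma_Z$ on $Z$ has local equations in $G_0$. Choose them on a finite open cover, divide them by $\ell$, and apply $(**)$. We obtain $h\in G_0\cap G_{++}$ and a finite set $V_1\subset G_{++}$ with
\begin{equation}\label{error}
L-\Gamma_Z-[\ell]\ge[V_1]-[h].
\end{equation}

{\it Step 2. Perturbation.}
Let $\xi$ be as in Lemma~\ref{izumi}. Choose $\varepsilon=1/e$, with $e\ge2$, such that
\begin{equation}\label{small}
\varepsilon\,\xi(h)<\delta .
\end{equation}
Then fix $m\ge1$ for which Lemma~\ref{generation} holds.

The divisor $\varepsilon L-K_X-B$ is ample. Choose $N>0$ such that $N\varepsilon$ and all $Nb_i$ are integers and $C=N(\varepsilon L-K_X-B)$ is Cartier and globally generated. By \eqref{adjoint}, the element $\gamma_0=\ell^{N\varepsilon}\kappa^{-N}\prod f_i^{-Nb_i}$ has divisor $C$. Multiplying $\gamma_0$ by nonzero generators of $H^0(X,C)$ gives a finite set $V_0\subset G_+$ with $[V_0]=[\gamma_0]-C$. In other words,
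\[
K_X+B-[\kappa]=\sum b_i[f_i]+\tfrac1N[V_0]+\varepsilon(L-[\ell]).
\]
Combine this with \eqref{lcZ} and \eqref{error}. For every integer $a\ge1$ we get
\begin{equation}\label{estimate}
\begin{split}
\Theta_m+[h^a\kappa^{-1}]\ \ge\ &(1-\varepsilon)[h^aQ^m]+\varepsilon[h^{a-1}Q^m]\\
&+\sum b_i[f_i]+\tfrac1N[V_0V_1^{N\varepsilon}].
\end{split}
\end{equation}

{\it Step 3. Growth of the order.}
For $a\ge0$ let $\mu_a$ be the largest integer $j$ with $h^aQ^m\subset\MM^j$. Fix $q_0\in Q$. Lemma~\ref{izumi} gives
\begin{equation}\label{linear}
1\le\mu_a\le a\,\xi(h)+m\,\xi(q_0).
\end{equation}

Fix $a\ge1$. Write each element of $h^aQ^m$ as a sum of products of $\mu_a$ elements of $G_{++}$. Do the same for $h^{a-1}Q^m$ with $\mu_{a-1}$. Let $V$ be a large set containing all the factors that occur, all the $f_i$, and $V_0V_1^{N\varepsilon}$. Then $[h^aQ^m]\ge\mu_a[V]$ and $[h^{a-1}Q^m]\ge\mu_{a-1}[V]$. So the right side of \eqref{estimate} is at least $\lambda[V]$, where
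\[
\lambda=(1-\varepsilon)\mu_a+\varepsilon\mu_{a-1}+\sum b_i+\tfrac1N\ >\ d-1 .
\]

Let $q\in Q^m$. By Lemma~\ref{generation}, $q=\theta(1)$ for some $\theta\in\Omega(\Theta_m)$. By \eqref{formal}, $h^a\kappa^{-1}\theta\in\Omega(\lambda[V])$. Hence
\[
h^a\sum_{s\in S}\theta(\iota(s)^{-1})\,s=\rho(h^a\kappa^{-1}\theta)\in\tau(V,\lambda)\subset\MM^{\lceil\lambda-c\rceil}.
\]
The term with $s=1$ is $h^aq$, and it is a homogeneous component of the left side. Since $\MM^{\lceil\lambda-c\rceil}$ is homogeneous, it contains $h^aq$. This holds for every $q\in Q^m$, so
\[
\mu_a\ge\lambda-c\ge(1-\varepsilon)\mu_a+\varepsilon\mu_{a-1}+\delta .
\]
Therefore $\mu_a\ge\mu_{a-1}+\delta/\varepsilon$ for all $a\ge1$. By \eqref{small}, this contradicts \eqref{linear} for large $a$.
\QED

\subsection{Proof of Theorem~\ref{main} in case (R)}
Write $\lambda>d-1$ as $\lambda_0+j$, with $d-1<\lambda_0\le d$ and $j=\lceil\lambda-d\rceil\ge0$. Lemma~\ref{skoda} gives
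\begin{equation}\label{iterate}
\tau(V,\lambda)\subset\MM^j\,\tau(V,\lambda_0).
\end{equation}
By Lemma~\ref{integral}, the hypothesis of Proposition~\ref{key} holds with $c=d$. Hence $\sum b_i\le d$.

Now suppose that $\sum b_i>d-1$. If every $\tau(V,\lambda_0)$ were contained in $\MM$, then by \eqref{iterate} the hypothesis of Proposition~\ref{key} would hold with $c=d-1$. This is impossible. So there are a large $V$, a rational $\lambda>d-1$, and an element $y\in\tau(V,\lambda)$ with $y\notin\MM$.

Let $V'\subset G_{++}$ be any finite set containing $V$. Let $g_1,\dots,g_d$ be given by Lemma~\ref{skoda} for $V'$. Since $y\in\tau(V',\lambda)$, we have
\[
yV'\subset\tau(V',\lambda+1)\subset g_1R+\dots+g_dR .
\]
The element $y$ acts on $\MM/\MM^2$ by a nonzero scalar. So $V'$ spans a subspace of dimension at most $d$ in $\MM/\MM^2$. As $V'$ is arbitrary, $\dim_k\MM/\MM^2\le d$.
\QED

\subsection{Proof of Theorem~\ref{main} in case (Q)}
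Here we replace the resolution by a single blow-up, and use a \v{C}ech class argument going back to Lipman and Teissier \cite{LT}. We keep the grading throughout, because log canonicity need not pass to a $\mu_p$-cover.

We have $r=0$, $d=n$ and $F=K$. The ring $R$ is finite over $A$. It is local, since every element of $G_{++}$ has a power in $\mm$. If $d=1$, then $A$ is a discrete valuation ring and $R$ is either $A$ or the ring obtained by adjoining a square root of a uniformizer. The theorem is clear in that case, so assume $d\ge2$.

The piece of $R$ of degree $\deg\kappa$ is $\kappa\cdot H^0(X,K_X)\cong\omega_A$. For $C\in\Div'$ we have $\lfloor\dv\kappa-C\rfloor=K_X-\lfloor C\rfloor$. Therefore multiplication followed by projection to this piece identifies $R$ with $\Hom_A(R,\omega_A)$. By local duality, $\mathcal E=H^d_\mm(R)$ is an injective hull of the $R$-module $k$. Its socle lies in the summand $H^d_\mm(\omega_A)$ of degree $\deg\kappa$.

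Let $V\subset G_{++}$ be a finite set that generates $\MM$ and contains the $f_i$. Let $Y$ be the normalized blow-up of the $\mm$-primary ideal of $A$ generated by the $|\Lambda|$-th powers of the elements of $V$. Then $[V]$ is an effective $\QQ$-Cartier divisor on $Y$ whose support is the closed fiber. For $j\in\ZZ$ put
\[
\AAA_j=\bigoplus_{s\in S}\OO_Y(\lfloor[s]-j[V]\rfloor)\,s .
\]
Then $\AAA_0$ is a finite $\OO_Y$-algebra. On an open set where $[V]=[\gamma]$ with $\gamma\in V$, we have $\AAA_j=\gamma^j\AAA_0$. So the $\AAA_j$ are the powers of an invertible sheaf on $Y'=\Spec_Y\AAA_0$, and $V$ generates $\AAA_1$. The morphism $Y'\to\Spec R$ is an isomorphism over the punctured spectrum $U$. By $(*)$, there are $g_1,\dots,g_d\in\MM$ that generate $\AAA_1$. They form a system of parameters of $R$.

We claim that if $0\le j<\sum b_i$, then the $R$-linear map
\[
\alpha_j:\mathcal E\to H^d_\mm(Y,\AAA_{-j})
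\]
is injective. Let $u\kappa$, with $u\in K^*$, be a local section of $\AAA_{-j}$. Along a component $E$ of the closed fiber, log canonicity and \eqref{adjoint} give
\[
\ord_E\eta_X+1\ge\ord_E[\kappa]+\Big(\sum b_i\Big)\ord_E[V].
\]
Hence $\ord_E(u\eta_X)+1\ge(\sum b_i-j)\ord_E[V]>0$, and $u\eta_X$ is regular along $E$. It is also regular along the other prime divisors, since $\lfloor\dv\kappa\rfloor=K_X$. So the summand of $\AAA_{-j}$ of degree $\deg\kappa$ is contained in $\omega_Y$. The resulting map $H^d_\mm(\omega_A)\to H^d_\mm(Y,\omega_Y)$ is injective, because by \eqref{duality} its dual is the identity of $A$. Thus $\alpha_j$ is injective on the socle of $\mathcal E$, which proves the claim.

Let $\zeta\in\mathcal E$ be the \v{C}ech class of $1/(g_1\cdots g_d)$. Let $y\in R$ be a global section of $\AAA_{d-j}$. The open sets on which the $g_i$ generate $\AAA_1$ cover $Y'$. On their intersection, $y/(g_1\cdots g_d)$ is a section of $\AAA_{-j}$. It defines a class in $H^{d-1}(Y',\AAA_{-j})$, whose restriction to $U$ has boundary $\alpha_j(y\zeta)$. So $\alpha_j(y\zeta)=0$. Taking $j=d$ and $j=d-1$, we conclude:
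\[
\zeta=0\ \text{ if }\ \sum b_i>d,\qquad\MM\zeta=0\ \text{ if }\ \sum b_i>d-1 .
\]

Let $\BB$ be an $R$-algebra as in Theorem~\ref{andre}, and put $J=(g_1,\dots,g_d)$. The map $\BB/J\BB\to H^d_\mm(\BB)=\mathcal E\otimes_R\BB$ sending $1$ to $\zeta\otimes1$ is injective. Hence $\zeta\otimes1\ne0$, and so $\sum b_i\le d$.

Suppose that $\sum b_i>d-1$. Then $\zeta$ generates the socle of $\mathcal E$, so $\mathcal E\to\mathcal E\otimes_R\BB$ is injective. The module $R/J$ embeds in a finite direct sum of copies of $\mathcal E$. It follows that $R/J\to\BB/J\BB$ is injective. Since $\MM$ annihilates $\zeta\otimes1$, we get $\MM=J$.
\QED

\section{Toric Schemes and Toric Algebraic Stacks}

\subsection{Proof of Theorem A}\label{proofA}
The inequality is part of Theorem~\ref{main}. Assume that $\sum b_i>d-1$. Choose $x_1,\dots,x_e\in G_{++}$ whose classes form a basis of $\MM/\MM^2$. By Theorem~\ref{main}, $e\le d$. Grade the polynomial ring $W[x]=W[x_1,\dots,x_e]$ by $\Lambda$. Put
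\[
M=\ker(\deg:\ZZ^e\to\Lambda),\qquad P=M\cap\NN^e,\qquad\widetilde R=W[[P]]\otimes_{W[P]}W[x].
\]
We will use the following fact. A graded module over $R$ or $\widetilde R$ is zero if its localization at the homogeneous maximal ideal is zero. Indeed, the annihilator of a homogeneous element is a homogeneous ideal.

{\it Finite generation.}
For every $j$ the map $W[x]\to R/\MM^j$ is surjective. Fix $\lambda\in\Lambda$. The submodules $\MM^j\cap R_\lambda$ of the finite $A$-module $R_\lambda$ have zero intersection, by Lemma~\ref{izumi}. By Chevalley's lemma they lie in $\mm^2R_\lambda$ for large $j$. Hence $W[x]_\lambda\to R_\lambda/\mm^2R_\lambda$ is surjective. For $\lambda=0$ this shows that $W[[P]]\to A$ is surjective. By Nakayama's lemma, $\widetilde R\to R$ is then surjective. In particular $R$ is of finite type over $A$.

{\it The presentation of $R$.}
The ring $\KK$ is a localization of $R$ containing $R$, and it is finite and free over $K[T^{\pm1}]$. So each irreducible component of $\Spec R$ dominates $\Spec A$ and has function field finite over $F$. The dimension formula gives $\dim R_\MM=d$. Thus $e=d$, the ring $R_\MM$ is regular, and $\MM=(x_1,\dots,x_d)$.

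The element $p\in\MM$ has degree zero. So it is the image of an element $\varphi$ of degree zero of $(x_1,\dots,x_d)\widetilde R$, that is, of some $\varphi\in P^+W[[P]]$. The completion of $\widetilde R$ at $(p,x_1,\dots,x_d)$ is $W[[x]]$. Hence the localization of $\widet R/(p-\varphi)$ at this ideal is regular of dimension $d$, and its surjection onto $R_\MM$ is an isomorphism. By the fact above, $\widetilde R/(p-\varphi)=R$. Therefore
\begin{equation}\label{presentation}
A=W[[P]]/(p-\varphi),\qquad R=A\otimes_{W[P]}W[x].
\end{equation}

{\it The fan.}
By $(**)$ the degrees of the $x_i$ generate $\Lambda$. So $M$ has rank $d-r=n$, and there is $a\in\ZZ^d$ of degree $\deg\ell$. Put
\[
\Delta=\{u\in M_\RR\mid u+a\in\RR^d_{\ge0}\}.
\]
Since $L$ is ample, the piece of $R$ of degree $\deg(\ell^j/(x_1\cdots x_d))$ is nonzero for large $j$. So there is a monomial $x^c$ of degree $j\deg\ell$ with all exponents positive. Hence $\Delta$ has dimension $n$. It contains no line, and the lattice points of its recession cone form $P$.

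Let $\Sigma$ be the normal fan of $\Delta$. Then $X_\Sigma=\Proj\bigoplus_{j\ge0}W[x]_{j\deg\ell}$. By \eqref{presentation},
\[
X=\Proj\bigoplus_{j\ge0}R_{j\deg\ell}=X_\Sigma\times_{\Spec W[P]}\Spec A .
\]
The torus of $X_\Sigma$ is the open set $x^c\ne0$. Its inverse image is $X-D$, where $D$ is the support of $\sum\dv x_i$. So $(X,D)$ is toric over $A$, and it is log regular by Lemma~\ref{logreg}.

Finally, let $b_i=1$ and let $C$ be a component of $B_i$. Some monomial in the $x_j$ has the same degree as $f_i$. Its divisor differs from $\frac12B_i$ by a principal divisor, so its coefficient at $C$ is not an integer. The same then holds for one of the $\dv x_j$, and hence $C\subset D$. Thus $D\ge\lfloor B\rfloor$.
\QED

\begin{Remark}
Let $x$ be a closed point of a log canonical pair that is flat and of finite type over $\ZZ$. Let $A$ be the completed strict henselization at $x$, and keep the $B_i$ that pass through $x$. Their pullbacks to $A$ are reduced, and the rank of their span does not increase. Log resolutions pull back as well. In case (Q) the proof uses log canonicity only on the normalized blow-up of an $\mm$-primary ideal, and such a blow-up comes from an \'etale neighborhood of $x$. So in both cases the conclusions of Theorem~A hold for $A$.
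\end{Remark}

\subsection{Toric algebraic stacks}
We recall what is needed from \cite[sections 3.2 and 4.2]{Iw}. A simplicial fan $\Sigma$, together with a positive integer (the level) on each ray, determines a smooth tame algebraic stack $\XXX_\Sigma$ over $W$. It has finite diagonal and coarse moduli space $X_\Sigma$. Over the affine chart of an $l$-dimensional cone it is the quotient of $\mathbb A^l\times\GG_m^{n-l}$ by a finite diagonalizable group scheme acting diagonally on the first factor.

\begin{Corollary}\label{stack}
Let $(X,B)$ be a log canonical pair with $X=\Spec A$ of dimension $n$. Suppose that every $B_i$ is $\QQ$-Cartier and that $\sum b_i>n-1$. Then $A\cong W[[P]]/(p-\varphi)$ with $P$ simplicial. For any choice of levels, the stack
\[
\XXX=\XXX_\Sigma\times_{\Spec W[P]}\Spec A
\]
is regular and tame, and its coarse moduli space is $X$.
\end{Corollary}

\Proof
We are in case (Q), so $M$ has finite index in $\ZZ^n$ and $P=M\cap\NN^n$ is simplicial. Tameness and the coarse space of a tame stack are preserved by base change \cite[section 3]{AOV}. The stack $\XXX$ has a finite flat cover by the spectrum of $A'=A\otimes_{W[P]}W[t_1,\dots,t_n]$, where $\Spec W[t_1,\dots,t_n]$ is the chart of $\XXX_\Sigma$. The ring $A'$ is local, it is finite over $A$, and it contains $A$ as a direct summand. So it has dimension $n$. Moreover $A'/(t_1,\dots,t_n)=A/P^+A=k$. Hence $A'$ is regular, and so is $\XXX$.
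\QED

We end with a criterion for a projective scheme over $W$ to be a toric variety over $W$.

\begin{Corollary}
Suppose that $A=W$ and that the closed fiber $X_k$ is integral. Let $B=\sum b_iB_i$ be an effective horizontal $\QQ$-divisor such that $(X,B+X_k)$ is log canonical and has a log resolution, and $-(K_X+B)$ is nef. Let $r$ be as in Theorem~A. If
\[
\sum b_i>\dim X_k+r-1,
\]
then $X$ is a split projective toric variety over $W$. If moreover $X$ is $\QQ$-factorial, then it is the coarse moduli space of a smooth toric algebraic stack over $W$.
\end{Corollary}

\Proof
The divisor $X_k$ is principal and $n=\dim X_k+1$. So section~\ref{proofA} applies to the pair $(X,B+X_k)$. Let $f_0\in G_{++}$ have divisor $\frac12X_k$. Some $x_j$, say $x_1$, vanishes along $X_k$, and so is divisible by $f_0$. The $x_j$ are linearly independent modulo $\MM^2$. Hence $x_1$ is a unit multiple of $f_0$, and no other $x_j$ vanishes along $X_k$.

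Now $x_1^2$ is a uniformizer of $W$, so $W_1=W\oplus Wx_1$ is a discrete valuation ring. The polynomial ring $W_1[x_2,\dots,x_d]$ is a domain of dimension $d$ which surjects onto $R$. It therefore equals $R$. Elements of degree $j\deg\ell$ have integral order along $X_k$, so they lie in $W[x_2,\dots,x_d]$. Thus
\[
X=\Proj\bigoplus_{j\ge0}W[x_2,\dots,x_d]_{j\deg\ell}
\]
is a split toric variety over $W$. If $X$ is $\QQ$-factorial, then its fan $\Sigma'$ is simplicial, and $X$ is the coarse moduli space of $\XXX_{\Sigma'}$.
\QED

\end{document}
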